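\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rad}{rad}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Beyond the r-map:\\ Hessian manifolds with special K\"ahler tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
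\noindent
Alekseevsky and Cort\'es proved that the tangent bundle of a Hessian manifold
with cubic potential is affine special K\"ahler. We determine all positive
definite Hessian manifolds whose tangent bundle locally admits a special
K\"ahler connection. They are locally products of cubic ones and of members of
one further family, whose potentials are explicit exponential polynomials. The
same two classes give the answer in any signature when the holonomy is
irreducible. For arbitrary holonomy we prove a necessary and sufficient
algebraic criterion. As an application, we solve the corresponding problem for
projective special K\"ahler manifolds.
\end{abstract}

\tableofcontents

\section*{Introduction}
{\it Affine special K\"ahler geometry} studies pseudo-K\"ahler manifolds
$(N,J,g^N)$ with a {\it special K\"ahler connection}: a flat torsion-free
connection $\n^N$ which preserves the K\"ahler form and makes $\n^NJ$ symmetric
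\cite{F,ACD}. A basic source of examples is the {\it r-map}, which arises from
dimensional reduction of five-dimensional vector multiplets \cite{dWVP,CMMS}.

Alekseevsky and Cort\'es \cite{AC} described the affine r-map intrinsically. A
{\it Hessian manifold} $(M,g,\n)$ is a flat affine manifold with a metric which
is locally the Hessian of a potential $h$. It is {\it special real} if $h$ is a
polynomial of degree at most three. The tangent bundle $N=TM$ of a Hessian
manifold is pseudo-K\"ahler, and the main result of \cite{AC} (Theorem 2 there)
is that a certain natural connection on $N$ is special K\"ahler if $M$ is
special real. That connection is flat in no other case. Conversely, a special
K\"ahler manifold with commuting holomorphic Killing fields spanning a
Lagrangian distribution comes from the r-map, provided that these fields are
$\n^N$-parallel along their orbits \cite[Theorem 4]{AC}.

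This leaves open whether $TM$ can be special K\"ahler for some {\it other}
connection or, equivalently, what happens without the parallelism assumption.
We call $N$ {\it locally special K\"ahler} if it admits a special K\"ahler
connection near each point. No invariance of the connection is required. The
answer involves a second class of Hessian manifolds. In this paper all algebras
are real, commutative and associative.

\begin{Def}\label{mainDef}
Consider the following data, where one of $B$, $R$ may be zero:
\begin{itemize}
\item[(a)] a finite-dimensional unital $\mathbb{Z}_2$-graded algebra
$B=B_0\oplus B_1$ (commutative in the ungraded sense), a linear form $\epsilon$
on $B$ vanishing on $B_0$ such that $\epsilon(bb')$ is nondegenerate, and
$\sigma\in B_0$ with $\sigma^2=1$;
\item[(b)] the algebra $R=\bR[\nu]/(\nu^r)$ and a linear form $\theta$ on $R$
such that $\theta(vv')$ is nondegenerate.
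\end{itemize}
Define two functions of $(t,v,y)\in\bR\oplus R\oplus B_1$ by
\[
H=e^t\epsilon(\sinh y)+\theta\Big(\sum_{k\ge2}\frac{\nu^{k-2}v^k}{k!}
-e^{2t-\nu v}\Big),\qquad \ell=\epsilon(\sigma y)+2\theta(v).
\]
A Hessian manifold is {\sf twisted special real} if it is locally isomorphic to
a domain in a hyperplane $\{\alpha t+\beta\ell=c\}$, with the restriction of
$H$ as potential.
\end{Def}

We show that the tangent bundle of a twisted special real manifold is locally
special K\"ahler, see Theorem \ref{exThm}. Our main result is that nothing else
occurs:
\begin{quote}
{\it The tangent bundle of a positive definite Hessian manifold $M$ is locally
special K\"ahler if and only if $M$ is locally a product of special real and
twisted special real manifolds.}
\end{quote}
See Theorem \ref{mainThm}, which also covers indefinite metrics with flat and
irreducible de Rham factors, and Theorem \ref{listThm}, which lists the
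positive definite potentials in elementary terms. In every dimension $n\ge2$ we
obtain irreducible K\"ahler metrics which do not arise from the r-map in any
coordinates, see Example \ref{newEx}. Corollary \ref{KillCor} removes the
parallelism assumption from the converse theorem of \cite{AC}.

With no assumption on signature or holonomy, Theorem \ref{critThm} gives a
necessary and sufficient condition in terms of an algebra of dimension at most
$2\dim M$. In this generality we do not give normal forms. The product
description is then false, already for Lorentzian $M$, see Example \ref{ppEx}.

Finally, Theorem \ref{projThm} determines all positive definite Hessian
manifolds whose tangent bundle is locally {\it projective} special K\"ahler.
They include the supergravity r-map \cite{dWVP} and its deformation by
Cort\'es, Dieterich and Mohaupt \cite{CDM}.

The proofs combine the extrinsic description of special K\"ahler manifolds
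\cite{ACD} with Calabi's rigidity argument \cite{Ca}, in its indefinite form
\cite{U}. The algebra attached to a potential is a variant of Macaulay's apolar
algebra; compare also the correspondence between commutative group actions and
algebras in \cite{HT}. The closest earlier classification known to us is that
of toric Legendrian varieties by Buczy\'nski \cite{B}. As complex varieties,
their cones are among the Lagrangian submanifolds in Theorem \ref{exThm}, with
$R=0$, $B$ semisimple and $\alpha=0$. Equation (\ref{lambdaEqu}) is analogous
to his theorem that infinitesimal symmetries of smooth nonlinear Legendrian
varieties are conformally symplectic. In complex dimension one, special
K\"ahler metrics are described by Haydys and Xu \cite{HX}, who also prove that
the connection is unique up to a phase. For positive definite Hessian manifolds
with flat tangent bundle see \cite{FK}.

\section{Hessian geometry and commutative algebras}
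Manifolds are connected. Scalar products and Hermitian spaces are
nondegenerate but may be indefinite. For a subspace $F$ we write
$\rad F=F\cap F^\perp$.

For local questions we take $M$ to be a small convex neighbourhood of $0$ in a
vector space $\fa\cong\bR^n$, with $g=\partial^2h$. On $N=TM=M\times\fa$ we use
the holomorphic coordinate $z=(x+iu)/2\in\fa_\bC$. The K\"ahler metric
$g_{ij}(x)(dx^idx^j+du^idu^j)$ of \cite{AC} is four times the real part of the
Hermitian metric $g_{z+\bar z}(a,\bar b)$. We drop this factor, so that
$h(z+\bar z)$ is a K\"ahler potential. The translations in $u$ and the
reflection $z\mapsto\bar z$ are isometries.

\begin{Def}
On the algebra of constant coefficient differential operators on $\fa$ without
constant term, consider the form $\la P,Q\ra=(PQh)(0)$. The quotient $\cA$ by
the kernel of this form is the {\sf algebra of $M$}. We say that $M$ has
{\sf finite type} if $h$ is analytic and $\dim\cA<\infty$.
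\end{Def}

The algebra $\cA$ need not have a unit. It is generated by the nondegenerate
subspace $\fa$, and its multiplication operators $L_a$ are self-adjoint. We
write $e^x$ for $\exp L_x$. If $M$ has finite type, Taylor's formula gives
\begin{equation}\label{gEqu}
g_x(a,b)=\la e^xa,b\ra,\qquad a,b\in\fa,
\end{equation}
so $h$ is an exponential polynomial. Conversely, let a finite-dimensional
algebra with a scalar product and self-adjoint multiplications be generated by
a nondegenerate subspace $\fa$. Then (\ref{gEqu}) is a Hessian metric with this
algebra. Product decompositions $h=h_1(x_1)+h_2(x_2)$ correspond to orthogonal
decompositions $\cA=\cA_1\oplus\cA_2$ into ideals with
$\fa=(\fa\cap\cA_1)\oplus(\fa\cap\cA_2)$.

For $M$ of finite type we put
\[
\fb=\fa^\perp\subset\cA,\qquad \fk=\bigcap_xe^x\fa,\qquad
I=\fk^\perp=\sum_xe^x\fb .
\]
Thus $\fk$ is the largest ideal contained in $\fa$. Let $E=\cA_\bC$, with the
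Hermitian form $\gamma(v,w)=\la v,\bar w\ra$. By (\ref{gEqu}),
\[
f:N\to E,\qquad f(z)=\sum_{k\ge1}\frac{z^k}{k!},
\]
is a holomorphic isometric immersion. Its tangent and normal spaces are
\[
T_z=e^z\fa_\bC,\qquad T_z^\perp=e^{-\bar z}\fb_\bC .
\]
As $z$ runs through any nonempty open set, the $T_z$ span $E$ and their
intersection is $\fk_\bC$.

\begin{Prop}\label{CalabiProp} (cf.\ \cite{Ca,U})
Let $M$ be any Hessian manifold and $\phi$ a holomorphic isometric immersion of
a neighbourhood of $0\in N$ into a finite-dimensional Hermitian space
$(V,\gamma)$, with $\phi(0)=0$. Let $V'$ be the span of its image. Then $M$ has
finite type near $0$, and there is a linear surjection $\pi:V'\to E$ with
kernel $\rad V'$ which preserves $\gamma$ and satisfies $\pi\circ\phi=f$.
\end{Prop}

\pf The identity
$\gamma(\partial_a\phi,\partial_b\phi)=(\partial_a\partial_bh)(z+\bar z)$,
$a,b\in\fa$, shows that $h$ is analytic. Differentiating it in $z$ and $\bar z$
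gives $\gamma(P\phi(0),Q\phi(0))=\la P,\bar Q\ra$ for all complex operators
$P,Q$ without constant term. The vectors $P\phi(0)$ fill $V'$, and $\pi$ sends
$P\phi(0)$ to the class of $P$. \qed

We call $N$ {\sf irreducible} if it is not flat and its restricted holonomy
representation is irreducible over $\bC$.

\begin{Prop}\label{parProp}
Let $M$ have finite type.
\begin{itemize}
\item[(i)] The map $df$ identifies the parallel vector fields of $N$ with
$\fk_\bC$. In particular, $N$ is flat if and only if $\cA=\fa$.
\item[(ii)] If $N$ is irreducible, then a complex linear endomorphism of $E$
which preserves all $T_z$ and all $T_z^\perp$ is a scalar.
\end{itemize}
\end{Prop}

\pf The Levi-Civita derivative is the tangential part of the derivative in $E$.
Hence the elements of $\fk_\bC$ are parallel. Conversely, a parallel field is a
holomorphic map $Z:N\to E$ such that $\gamma(\partial_aZ(z),e^wb)$ vanishes for
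$w=z$, where $a,b\in\fa$. This function is holomorphic in $(z,\bar w)$, so it
vanishes identically. Thus $Z$ is constant, which proves (i).

An endomorphism as in (ii) commutes with the tangential projections, so it
induces a parallel endomorphism field. That field is a scalar by Schur's lemma,
and the $T_z$ span $E$. \qed

The following condition holds for every positive definite K\"ahler manifold:
\begin{itemize}
\item[(H)] The restricted holonomy representation of $N$ is an orthogonal
direct sum of a trivial representation and of irreducible complex
representations.
\end{itemize}

\begin{Prop}\label{deRhamProp}
If $M$ has finite type and $N$ satisfies (H), then $M$ is locally a product
$M_0\times\dots\times M_k$ of Hessian manifolds, where $TM_0$ is flat and the
other $TM_j$ are irreducible. If $M_0$ is positive definite, it is locally a
product of lines with potential $x^2$ or $e^x$.
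\end{Prop}

\pf By the de Rham--Wu theorem \cite{W}, an orthogonal decomposition into
nondegenerate holonomy invariant subspaces comes from a local product
decomposition. So the nontrivial summands in (H) are pairwise inequivalent. The
corresponding parallel distributions $\ft_1,\dots,\ft_k$ are therefore unique
up to order, and the flat one $\ft_0$ is unique. They are holomorphic and
invariant under the translations in $u$. Hence they are constant subspaces of
$\fa_\bC$, and the reflection permutes them.

Suppose $\bar\ft_j\ne\ft_j$, so that $j\ge1$. Then the complex bilinear form
$g_x$ vanishes on $\ft_j$ for all $x$. Differentiating, we get
$\partial^3h(a,b,\cdot)=0$ for $a,b\in\ft_j$. The Christoffel symbols of $N$ in
the coordinate $z$ are $g^{-1}\partial^3h$, so the leaves of $\ft_j$ are flat,
a contradiction. Thus $\ft_j=(\fa_j)_\bC$ for real subspaces $\fa_j$ which are
$g_x$-orthogonal for all $x$. This is the product decomposition.

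If $M_0$ is positive definite, the commuting self-adjoint operators $L_a$ on
its algebra $\fa_0$ are simultaneously diagonalisable. So $\fa_0$ is an
orthogonal sum of one-dimensional ideals, and (\ref{gEqu}) gives the
potentials. \qed

\section{Special K\"ahler structures on the tangent bundle}
An antilinear involution $\tau$ of a Hermitian space $(V,\gamma)$ will be
called {\sf admissible} if $\gamma(\tau v,\tau w)=-\gamma(w,v)$. Then
$\Omega=-i\gamma(\cdot,\tau\cdot)$ is a complex symplectic form. The
$\Omega$-orthogonal space of a subspace $\Lambda$ is $\tau\Lambda^\perp$. So
$\Lambda$ is Lagrangian if and only if $\tau\Lambda=\Lambda^\perp$, and then
$\Lambda^\perp$ is Lagrangian too.

We use the following result \cite[Theorems 3 and 4]{ACD}. Let $N$ be
pseudo-K\"ahler of complex dimension $n$, and let $\dim V=2n$. A holomorphic
isometric Lagrangian immersion $\phi:N\to V$ induces a special K\"ahler
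connection, namely the one for which $\phi+\tau\phi$ is affine. If $N$ is
simply connected, every special K\"ahler connection arises in this way.

Admissible involutions can be obtained from a real space $W$ with a scalar
product and a linear involution $\tau$ such that
$\la\tau v,\tau w\ra=-\la v,w\ra$. The antilinear extension of $\tau$ is
admissible for $\gamma(v,w)=\la v,\bar w\ra$ on $W_\bC$, and $i\Omega$ is the
bilinear extension of $\omega=\la\cdot,\tau\cdot\ra$.

\begin{Th}\label{exThm}
The tangent bundle of a twisted special real manifold is locally special
K\"ahler.
\end{Th}

\pf Let $b\mapsto b^*$ be the grading automorphism of $B$. Since $\epsilon$
pairs $B_0$ with $B_1$, the space $W=R\oplus R\oplus B$ has dimension $2n$,
where $n=r+\dim B_1$ is the dimension of the manifold. Put
\[
\la(v_1,v_2,b),(v_1',v_2',b')\ra=\theta(v_1v_1'-v_2v_2')+\epsilon(bb'),\qquad
\tau(v_1,v_2,b)=(v_2,v_1,\sigma b^*).
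\]
Then $\tau$ reverses the scalar product, and
$\omega=\theta(v_1v_2'-v_2v_1')+\epsilon(\sigma bb'^*)$. Define
$\Phi:(\bR\oplus R\oplus B_1)_\bC\to W_\bC$ by
\[
\Phi(t,v,y)=\Big(\sum_{k\ge1}\frac{\nu^{k-1}v^k}{k!},\ e^{2t-\nu v},\
e^{t+y}\Big).
\]
Its differential is
\[
d\Phi=\big(e^{\nu v}dv,\ e^{2t-\nu v}(2dt-\nu\,dv),\ e^{t+y}(dt+dy)\big).
\]
Using $\epsilon(e^y)=\epsilon(\sinh y)$, $(e^y)^*=e^{-y}$ and
$\epsilon(B_0)=0$, we find
\begin{equation}\label{PhiEqu}
\gamma(d\Phi_za,d\Phi_zb)=\partial^2H_{z+\bar z}(a,\bar b),\qquad
\Phi^*\omega=e^{2t}\,d\ell\wedge dt .
\end{equation}
The tangent bundle of our domain is an open subset of the complex hyperplane
$\{\alpha t+\beta\ell=c/2\}$. On it $\Phi$ is isometric and Lagrangian. \qed

Next we treat arbitrary Hessian manifolds.

\begin{Th}\label{critThm}
Let $M$ be a Hessian manifold of dimension $n$ and any signature. Then $N=TM$
admits a special K\"ahler connection near $0$ if and only if $M$ has finite
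type near $0$ and there exist
\begin{itemize}
\item[(i)] a complex subspace $F$ with $I_\bC\subset F\subset E$, and
\item[(ii)] an admissible involution of $F/\rad F$ for which the images of the
spaces $e^z\fb_\bC$, $z$ near $0$, are Lagrangian.
\end{itemize}
In that case $\dim\cA\le2n$.
\end{Th}

\pf Let $\phi$ be an isometric Lagrangian immersion into $V$, with tangent
spaces $\Lambda_z$ and $\phi(0)=0$. We apply Proposition \ref{CalabiProp} and
put $m=\dim\fb$. The $\Omega$-orthogonal space $K=\tau V'^\perp$ of $V'$ lies
in every $\Lambda_z$. So $\pi$ is injective on $K$, and $F=\pi(K)^\perp$
contains all $T_z^\perp$. The space
\[
\pi^{-1}F=V'\cap K^\perp=V'\cap\tau V'
\]
is $\tau$-invariant, so $\tau$ descends to $F/\rad F$. The image of $T_z^\perp$
in $F/\rad F$ has dimension $m$, since $T_z^\perp$ is nondegenerate. It is
isotropic, since $\pi^{-1}T_z^\perp\subset\Lambda_z^\perp$.

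It remains to count dimensions. We have $\rad K=\tau\rad V'$ and
$\rad F=\pi\rad K$. Let $d$ be the common dimension of these radicals. Then
\[
n+m=\dim E=2n-\dim K-d,\qquad \dim(F/\rad F)=n+m-\dim K-d=2m .
\]
This proves (ii) and the bound on $\dim\cA$.

Conversely, assume (i) and (ii). Then $K=F^\perp$ lies in every $T_z$. Choose a
complement $E_1$ of $\rad F$ in $F$. It inherits an admissible involution and
a symplectic form $\Omega_1$ from $F/\rad F$. Thus $\dim E_1=2m$, and
$E_2=E_1^\perp\supset K$ has dimension $n-m$. Let $f_1$ be the $E_1$-component
of $f$.

Choose a basis $(k_j)$ of $\rad F\subset K$ and put $p_j=\gamma(f,k_j)$. The
$dp_j$ are independent, because the $k_j$ lie in the nondegenerate space $T_z$.
Since $(\rad F)^\perp=K\oplus E_1$, their common kernel is
$K\oplus(T_z\cap E_1)$. Now $T_z\cap E_1$ is the orthogonal complement in $E_1$
of the image of $T_z^\perp$, so it is Lagrangian. Hence the closed form
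$f_1^*\Omega_1$ vanishes on the fibres of $(p_j)$. By the Poincar\'e lemma with
parameters, a primitive of this form is, up to an exact form, a combination of
the $dp_j$. So locally
\[
f_1^*\Omega_1=i\sum dp_j\wedge dq_j
\]
with holomorphic functions $q_j$.

Let $V=E_1\oplus E_2\oplus\tau E_2$ be the orthogonal sum, where $\tau E_2$ is
a conjugate copy of $E_2$ with the Hermitian form which makes $\tau$
admissible. Then $\dim V=2n$. The map $\phi=f+\sum q_j\,\tau k_j$ is isometric,
because the $\tau k_j$ span a null space orthogonal to $E$. It is Lagrangian,
because $\phi^*\Omega=f_1^*\Omega_1-i\sum dp_j\wedge dq_j=0$. \qed

\noindent{\bf Remark:} The isotropy required in (ii) amounts to finitely many
algebraic equations. By the Cayley--Hamilton theorem for
$L_z\otimes1+1\otimes L_z$, it suffices to check the Taylor terms of
$\Omega(e^zb,e^zb')$, $b,b'\in\fb$, of order less than $(\dim\cA)^2$.

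\begin{Lem}\label{ILem}
In the situation of Theorem \ref{critThm}, suppose that $I$ or $F$ is
nondegenerate. Then $I_\bC\to F/\rad F$ is an isomorphism. In particular, $I$
is nondegenerate.
\end{Lem}

\pf In both cases the map is injective. Its image contains the Lagrangian
images of all $T_z^\perp$. So the $\Omega$-orthogonal space of the image lies
in the image of $\bigcap_zT_z^\perp=0$. \qed

\begin{Th}\label{mainThm}
Let $M$ be a Hessian manifold of any signature such that $N=TM$ satisfies (H).
Then $N$ is locally special K\"ahler if and only if $M$ is locally a product of
a Hessian manifold with flat tangent bundle, of special real manifolds and of
twisted special real manifolds. If these conditions hold and $M$ is simply
connected, then $N$ has a global special K\"ahler connection.
\end{Th}

\pf Sufficiency follows from Theorem \ref{exThm} and \cite[Theorem 2]{AC},
using the Levi-Civita connection on the flat factor. Suppose now that $N$ is
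locally special K\"ahler. Then it is analytic, so (H) passes to open subsets.

\medskip\noindent{\it a) Reduction to irreducible factors.}
By Propositions \ref{parProp} and \ref{deRhamProp},
$\cA=\fk\oplus\cA_1\oplus\dots\oplus\cA_k$, where the $\cA_j$ are the algebras
of the irreducible factors. So $I=\bigoplus\cA_j$ is nondegenerate. By Lemma
\ref{ILem}, $I_\bC$ has an admissible involution $\tau$ for which the normal
spaces are Lagrangian. Then so are their orthogonal complements
$\bigoplus_{j\ge1}e^{z_j}(\fa_j)_\bC$. As the $z_j$ vary independently, the
$(\cA_j)_\bC$ are mutually $\Omega$-orthogonal, hence $\tau$-invariant.

It follows that $f$ is an entire Lagrangian map from $\fa_\bC$ to
$I_\bC\oplus\fk_\bC\oplus\tau\fk_\bC$, where $\tau\fk_\bC$ is a conjugate copy.
If $M$ is simply connected, we compose $f$ with the differential of the
developing map $M\to\fa$. The result is isometric by analyticity. This proves
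the last assertion.

From now on $N$ is irreducible, $\dim\cA=2n$, and $\tau$ is an admissible
involution of $E$ with $\tau T_z=T_z^\perp$.

\medskip\noindent{\it b) The linear form $\lambda$.}
If $\tau'$ is another such involution, then $\tau'\tau$ is unitary and, by
Proposition \ref{parProp}, a scalar. So $\tau'=e^{i\varphi}\tau$. This applies
to $\tau'v=\overline{\tau\bar v}$. Replacing $\tau$ by $e^{i\varphi/2}\tau$, we
may assume that $\tau$ commutes with conjugation. It then restricts to a linear
involution of $\cA$ which reverses the scalar product, and $\fa$ is Lagrangian
for $\omega=\la\cdot,\tau\cdot\ra$.

The complex linear extension of $\tau|_\cA$ interchanges $e^z\fa_\bC$ and
$e^{-z}\fb_\bC$. Hence the extension of $e^x\tau e^x\tau$, $x\in\fa$, preserves
all these spaces and is a real scalar. Differentiating at $x=0$ gives
\begin{equation}\label{lambdaEqu}
L_a+\tau L_a\tau=2\lambda(a)\,\mathrm{Id},\qquad a\in\fa,
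\end{equation}
for some $\lambda\in\fa^*$.

\medskip\noindent{\it c) The case $\lambda=0$.}
Here the $L_a$ are skew for $\omega$. For $a,b,c,d\in\fa$, the expression
$\omega(ab,cd)=-\omega(abc,d)$ is symmetric in $c,d$ and in $a,b,c$, hence
totally symmetric. It also changes sign when the two pairs are exchanged, so it
vanishes. Thus $L_aL_b$ preserves the Lagrangian subspace $\fa$ and, being
self-adjoint, also $\fb$. It commutes with $e^z$, so it is a scalar $q(a,b)$ by
Proposition \ref{parProp}.

If $q=0$, then $g_x$ is affine in $x$ by (\ref{gEqu}), and $M$ is special real.
If $q\ne0$, then some $L_a$ is invertible, and $q(a,b)c=q(a,c)b$ forces $n=1$.

\medskip\noindent{\it d) Decomposition of $\cA$.}
We may now assume that $\lambda\ne0$ or that some $L_a$ is invertible. For
$\mu\in\fa^*$ let $\cA(\mu)$ be the largest subspace on which all $L_a-\mu(a)$
are nilpotent. Since the $L_a$ commute and are self-adjoint, these subspaces
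are mutually orthogonal nondegenerate ideals. Put $R=\cA(2\lambda)$. Then
$\tau R=\cA(0)$ by (\ref{lambdaEqu}), and $R=0$ if $\lambda=0$. So we have an
orthogonal decomposition into ideals
\[
\cA=\tau R\oplus R\oplus B,\qquad \tau B=B .
\]
A generic $L_a$ is invertible on $R\oplus B$, so the algebras $R$ and $B$ have
units. We define linear maps $v,\eta:\fa\to R$ and $\xi:\fa\to B$ by writing
the three components of $a\in\fa$ as
\begin{equation}\label{aEqu}
a=\tau v(a)+\big(2\lambda(a)1_R-\eta(a)\big)+\big(\lambda(a)1_B+\xi(a)\big).
\end{equation}

\medskip\noindent{\it e) The algebra $R$.}
Suppose $R\ne0$. The $\eta(a)$ are nilpotent and generate $R$ as a unital
algebra. So $R$ is local with residue field $\bR$, and they generate its
maximal ideal. By (\ref{lambdaEqu}), $a\cdot\tau w=\tau(\eta(a)w)$ for
$w\in R$. The $\tau R$-component of $ab=ba$ therefore reads
\[
\eta(a)v(b)=\eta(b)v(a).
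\]
Since $\fa$ generates $\cA$, the elements
$\eta(a_1)\cdots\eta(a_{j-1})v(a_j)$, $j\ge1$, span $R$. Hence some $v(a_0)$ is
a unit. With $\nu=\eta(a_0)v(a_0)^{-1}$ we get $\eta(a)=\nu v(a)$. The maximal
ideal is thus $\nu R$, and $R=\bR[\nu]/(\nu^r)$. We put
$\theta(w)=-\la w,1_R\ra$.

\medskip\noindent{\it f) The algebra $B$.}
The $\xi(a)$ generate $B$ as a unital algebra. By (\ref{lambdaEqu}),
multiplication by $\xi(a)$ anticommutes with $\tau$. So conjugation by $\tau$
defines an involutive automorphism $*$ of $B$ with
\[
\tau(bb')=b^*\tau b',\qquad \xi(a)^*=-\xi(a).
\]
Let $B_0\oplus B_1$ be the corresponding grading. The element $w=\tau1_B$
satisfies $w^*w=1$.

Let $\chi$ be the function which equals $-1$ near the negative real points of
the spectrum of $w$, and $1$ near its other points. The spectrum is invariant
under conjugation and inversion, so functional calculus gives
$\sigma=\chi(w)\in B_0$ with $\sigma^2=1$. The principal logarithm of
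$\sigma w$ is defined, and it is odd because $(\sigma w)^*=(\sigma w)^{-1}$.
Thus $w=\sigma e^{-y_0}$ with $y_0\in B_1$.

The unit $p=e^{-y_0/2}$ satisfies $\tau p=p^*w=\sigma p$. Put
$\epsilon(b)=\la bp,p\ra$. Then $\epsilon(bb')$ is nondegenerate, and
$\epsilon(b^*)=\la\tau(bp),\tau p\ra=-\epsilon(b)$. We now have data as in
Definition \ref{mainDef}.

\medskip\noindent{\it g) The hyperplane.}
The map $\tau v_1+v_2+bp\mapsto(v_1,v_2,b)$ identifies $\cA$ with the space $W$
in the proof of Theorem \ref{exThm}. It preserves the scalar product and
$\tau$. By (\ref{aEqu}) the linear map
$\iota=(\lambda,v,\xi):\fa\to\bR\oplus R\oplus B_1$ is injective, and its
target has dimension $n+1$. Comparing $df_z(a)=e^za$ with $d\Phi$ gives
\[
f(z)=\Phi(\iota z+y_0/2)+\mathrm{const}.
\]
By (\ref{PhiEqu}), $g$ is the Hessian of $H(\iota x+y_0)$, and
$d\ell\wedge dt$ vanishes on the hyperplane $\iota\fa+y_0$. As $t$ and $\ell$
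are linearly independent, this hyperplane has the form
$\{\alpha t+\beta\ell=c\}$. So $M$ is twisted special real. \qed

\begin{Cor}\label{KillCor}
Let $(N,J,g^N,\n^N)$ be a special K\"ahler manifold of complex dimension $n$
satisfying (H). Suppose that $n$ commuting holomorphic Killing fields span a
Lagrangian distribution on which $g^N$ is nondegenerate. Then $(N,J,g^N)$ is
locally the tangent bundle of a product as in Theorem \ref{mainThm}. If $N$ is
irreducible, then locally:
\begin{itemize}
\item[(i)] The special K\"ahler connections of $(J,g^N)$ are the connections
$e^{\varphi J}\circ\n^N\circ e^{-\varphi J}$, $\varphi\in\bR$. One of them is
given by the r-map or by Theorem \ref{exThm}.
\item[(ii)] In the real span of the given fields, those preserving $\n^N$ form
a subspace of codimension at most one. If all of them preserve $\n^N$ and
$n\ge2$, then the r-map case occurs in (i).
\end{itemize}
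\end{Cor}

\pf The first part of the proof of \cite[Theorem 4]{AC} identifies $N$ locally
with the tangent bundle of a Hessian manifold, the given fields generating the
translations in $u$. So Theorem \ref{mainThm} applies.

If $N$ is irreducible, then $\dim E=2n$. Hence $\pi$ in Proposition
\ref{CalabiProp} is an isomorphism $V\to E$ for any isometric Lagrangian
immersion. So every special K\"ahler connection is induced by $f$ and one of
the involutions $e^{2i\varphi}\tau$ of step b). A vector field $X$ is parallel
for the connection of $\tau$ if and only if $X+\tau X$ is constant, and then
$e^{i\varphi}X$ is parallel for that of $e^{2i\varphi}\tau$. This proves (i).

Since $N$ is not flat, $\n^NJ\ne0$, so these connections are distinct for
distinct $\varphi$ modulo $\pi$. By (\ref{lambdaEqu}), the translation
$z\mapsto z+ia$ carries $\tau$ to $e^{ia}\tau e^{-ia}=e^{2i\lambda(a)}\tau$.
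The subspace in (ii) is therefore $\ker\lambda$, and step c) completes the
proof. \qed

\begin{Ex}\label{ppEx}\rm
Condition (H) cannot be omitted from Theorem \ref{mainThm}. Consider the
Lorentzian potential
\[
h=xy+\frac12\sum_{j=1}^5w_j^2-\sum_{j=1}^5e^{jx}
\]
on $\bR^7$. Its algebra has a basis $X,Y,W_j,Z_j$ in which the only nonzero
products are $Z_j^2=Z_j$. The only nonzero scalar products are
$\la X,Y\ra=\la W_j,W_j\ra=-\la Z_j,Z_j\ra=1$. The subspace $\fa$ is spanned by
$X+\sum jZ_j$, $Y$ and the $W_j$, and $\fb$ by the $Z_j+jY$. Take $F=Y^\perp$
and let $\tau$ interchange $Z_j$ and $W_j$ in $F/\bC Y$. The image of
$e^z\fb_\bC$ is spanned by the $Z_j$, so it is Lagrangian. By Theorem
\ref{critThm}, $TM$ is special K\"ahler near $0$.

The function $h$ has five proportional nonzero exponents. In a product they
would belong to one factor. A special real factor has no nonzero exponents. For
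a factor with $\cA=\fa$ they are distinct complex characters of $\cA$, hence
linearly independent. For a twisted factor they are restrictions to a
hyperplane of some of the forms $t$, $2t$, $t\pm\chi_j$. Here the $\pm\chi_j$
are the nonzero restrictions to $B_1$ of complex characters of $B$. By
independence of characters, $t$ and the $\chi_j$ are linearly independent, so
a plane contains at most four of these forms. But forms with proportional
restrictions to a hyperplane lie in a plane. Thus $M$ is not a product as in
Theorem \ref{mainThm}.
\end{Ex}

\section{Positive definite metrics and projective special geometry}
For positive definite metrics the algebras in Definition \ref{mainDef} can be
determined. We call the following pairs $(H,\ell)$ {\sf blocks}. The variables
are $t,x,y\in\bR$, $\zeta\in\bC$, $w\in\bR^p$ with $p\ge0$, and
$v\in\bR[\nu]/(\nu^r)$. The function $s$ is $\sin$ or $\sinh$, the signs are
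independent, and $\theta$ is as in Definition \ref{mainDef}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
&H&\ell&\\ \hline
1&m\,e^ts(x)&\pm mx&m\in\bR\setminus\{0\}\\
2&e^t\,\mathrm{Re}(m\sinh\zeta)&\pm\mathrm{Re}(m\zeta)&m\in\bC\setminus\{0\}\\
3&e^t\big((m\pm|w|^2)s(x)+y\,s'(x)\big)&\pm(mx+y)&m\in\bR\\
4&e^t(y+P(w))&\pm y&P\mbox{ a cubic form}\\
5_r&\theta\big(\frac12v^2+\frac16\nu v^3+\frac1{24}\nu^2v^4-e^{2t-\nu v}\big)
&2\theta(v)&r=1,2,3
\end{array}
\]
In a {\sf sum of blocks} the variable $t$ is shared and all other variables are
separate. The types $2$, $3$, $4$, $5_2$ and $5_3$ are called
{\sf exceptional}.

\begin{Th}\label{listThm}
Let $M$ be a positive definite Hessian manifold. Then $TM$ is locally special
K\"ahler if and only if $M$ is locally a product of special real manifolds and
of domains in hyperplanes $\{\alpha t+\beta\ell=c\}$ with potential $H$. Here
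$(H,\ell)$ is a sum of blocks, of which at most one is of type $5$ and at most
one is exceptional. Every such combination of types gives positive definite
examples.
\end{Th}

\pf We apply Theorem \ref{mainThm}. The flat factor is covered by Proposition
\ref{deRhamProp}, since the line with potential $e^x$ comes from the block
$5_1$ with $\ell=0$.

Consider a positive definite twisted factor. Let $q$ be the Hessian of $H$ in
the directions $R\oplus B_1$. On an open subset of $\bR\oplus R\oplus B_1$, the
form $q$ is positive definite on the hyperplane $\ker\ell\subset R\oplus B_1$.
At a generic point of this subset we use the following consequence:
\begin{equation}\label{qEqu}
\mbox{a subspace on which $q\le0$ has dimension at most one.}
\end{equation}
The ideal $\nu^{\lceil r/2\rceil}R$ is $q$-null, so $r\le3$. The primitive
idempotents of $B_0$ split $B$, and with it $(H,\ell)$, into summands. We
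examine one summand. Then $B_0$ is local, with maximal ideal $\fm$, and
$\sigma=\pm1$.

Suppose first that $B_1$ contains a unit $j$. Every unit of $B_0$ is a square
up to sign, so we may assume $j^2=\pm1$. With $\vartheta=\epsilon(j\,\cdot)$
and the variable $jb$, $b\in B_0$, the summand is
$(e^t\vartheta(s(b)),\pm\vartheta(b))$. At a generic point the form
$q(a,a')=e^t\vartheta(s''(b)aa')$ on $B_0$ is nondegenerate.
\begin{itemize}
\item If the residue field is $\bC$, then $B_0$ contains a square root of $-1$
and $q$ has split signature. So $B_0=\bC$ by (\ref{qEqu}), and we may take
$j^2=1$. This is type 2.
\item If $B_0=\bR$, we get type 1.
\item Otherwise $\fm^\perp$, the annihilator of $\fm$, is a null line
$\bR\kappa\subset\fm$, and we normalise $\vartheta(\kappa)=1$. By (\ref{qEqu}),
$q$ is positive definite on $\fm/\bR\kappa$. Elements of $\fm$ act there by
nilpotent self-adjoint operators, so $\fm^2\subset\bR\kappa$. On
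$\fm\cap\ker\vartheta\cong\bR^p$ we therefore have $w^2=\pm2|w|^2\kappa$.
Expanding $s(x+w+y\kappa)$ gives type 3, with $m=\vartheta(1)$.
\end{itemize}

Suppose next that $B_1$ contains no unit, so that $B_1B_1\subset\fm$. The
nonzero space $\{b\in B_1\mid\epsilon(b\fm)=0\}$ is annihilated by $\fm$ and by
$B_1$, by nondegeneracy of $\epsilon$. Hence it lies in the kernel of $q$. By
(\ref{qEqu}) it is a line $\bR\kappa$, and $q$ is positive definite on
$B_1/\bR\kappa$. We normalise $\epsilon(\kappa)=1$. As before
$\fm B_1\subset\bR\kappa$, so products of four odd elements vanish. For
$w\in B_1\cap\ker\epsilon$ we get
$\epsilon(\sinh(w+y\kappa))=y+\frac16\epsilon(w^3)$. This is type 4.

Each exceptional block contains a nonzero $q$-null vector, and different blocks
are $q$-orthogonal. By (\ref{qEqu}) at most one exceptional block occurs.

Conversely, all blocks come from data as in Definition \ref{mainDef}. For types
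1--3 take $B=B_0[j]/(j^2\mp1)$ with $B_0$ as above. For type 4 take
$\bR\oplus\bR^p\oplus(\bR^p)^*\oplus\bR\kappa$ in degrees $0,1,2,3$, with
$ww'=\partial^3P(w,w',\cdot)$ and $w\rho=\rho(w)\kappa$ for
$\rho\in(\bR^p)^*$.

For the last assertion it suffices to make $q$ positive definite on
$\Sigma=\ker\ell\subset R\oplus B_1$ at one point $x_0$. Indeed, by
(\ref{PhiEqu}), $d\Phi_{x_0/2}$ embeds $\bR\oplus R\oplus B_1$, with the form
$\partial^2H$, isometrically into $W$ as the $\omega$-orthogonal space
$(\tau\Sigma)^\perp$ of $\Sigma$. This space has signature $(n,1)$, so $\Sigma$
lies in a positive definite hyperplane.

Blocks of types $1$ and $5_1$ can be made $q$-positive. Type 4 can be made
semidefinite with kernel $\bR\kappa\not\subset\ker\ell$, which suffices. The
other exceptional blocks can be made Lorentzian, and we then need
$q^{-1}(\ell,\ell)<0$. Their contributions to this number are
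\[
e^{-t}\vartheta\big(s''(b)^{-1}\big)\quad\mbox{or}\quad
4\theta\big((e^{\nu v}-\nu^2e^{2t-\nu v})^{-1}\big).
\]
These are unbounded below: let $\zeta\to0$ in type 2, vary $y$ in type 3, and
vary $v\in\bR\nu^{r-2}$ in types $5_2$ and $5_3$. \qed

\begin{Ex}\label{newEx}\rm
Let $n\ge2$ and $m_1,\dots,m_n>0$. Put
\[
h=e^t\sum m_j\sinh x_j,\qquad t=\sum m_jx_j .
\]
The forms $t+x_j$ are a basis of $\fa^*$, so $\partial^2h$ is positive definite
where all $x_j$ are large. The tangent bundle $N$ of this region is special
K\"ahler.

It is also irreducible. Otherwise, by Proposition \ref{deRhamProp}, there is a
nontrivial splitting $\fa^*=A\oplus A'$ such that each exponent $t\pm x_j$ lies
in $A$ or $A'$. These $2n$ exponents are distinct and nonzero, and they form
$n$ pairs with sum $2t$. If $t$ lies in one summand, then so do all exponents,
although they span $\fa^*$. If $t$ lies in neither, then every pair consists of
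the two components of $2t$, although the pairs are distinct.

The components of $f$ are, up to constants, the functions $e^{t\pm z_j}$. If
some $m_j$ is irrational, then $n+1$ of the exponents are independent over
$\mathbb{Q}$, so their exponentials are algebraically independent. For a
special real manifold, on the other hand, $f$ is a polynomial map in $n$
variables. By Proposition \ref{CalabiProp}, no open subset of $N$ is then
holomorphically isometric to an open subset of a manifold in the image of the
r-map.
\end{Ex}

As an application we treat the projective case. A K\"ahler manifold of complex
dimension $n$ is {\sf locally projective special K\"ahler} if near each point
it has a K\"ahler potential $-\log\gamma(\psi,\psi)$ of the following kind,
cf.\ \cite{ACD,CDM}. The map $\psi$ is holomorphic, it takes values in a
Hermitian space of dimension $2n+2$ with an admissible involution, and
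$(t,z)\mapsto e^t\psi(z)$ is a Lagrangian immersion. We write the Hesse
potential of $M$ as $-\log k$.

\begin{Th}\label{projThm}
Let $g=-\partial^2\log k$ be positive definite on $M\subset\bR^n$. Then $TM$ is
locally projective special K\"ahler if and only if, locally and in suitable
affine coordinates on $\bR\times M$, the function $\hat h=e^tk$ has one of the
following forms:
\begin{itemize}
\item[(i)] $\hat h=e^t(y-h_0(w))$, where $h_0$ is a potential of an
$(n-1)$-dimensional positive definite Hessian manifold from Theorem
\ref{listThm};
\item[(ii)] $\hat h=\vartheta(e^w)+\sum_je^{t_j}\epsilon_j(\sinh y_j)$. Here
$w$ ranges over a unital algebra, possibly zero, on which $\vartheta(ww')$ is
nondegenerate. The $(B^j,\epsilon_j,\sigma_j)$ are data as in Definition
\ref{mainDef}(a), and $y_j\in B^j_1$ is subject to
$\epsilon_j(\sigma_jy_j)=c_j$.
\end{itemize}
\end{Th}

\pf The Hessian $\hat h\,((dt+d\log k)^2-g)$ of $\hat h$ has signature $(1,n)$,
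and $\partial_t$ is a positive vector. It is the only constant vector $a$ with
$\partial_a\hat h=\hat h$. Let $\hat N=T(\bR\times M)$. Since $\psi$ may be
multiplied by a nowhere vanishing holomorphic function, we can always arrange
$\gamma(\psi,\psi)=k(z+\bar z)$. So $TM$ is locally projective special K\"ahler
if and only if $\hat N$ has local isometric Lagrangian immersions $\phi$ with
$\partial_t\phi=\phi$.

In case (ii), such a $\phi$ is the sum of the maps $\Phi$ of Theorem
\ref{exThm} and of $w\mapsto e^w\in E_0\subset E_0\oplus\tau E_0$. Here $E_0$
is the complexified algebra of the first summand.

In case (i), let $\phi_0$ be an isometric Lagrangian immersion for $-h_0$. Then
$-h_0(z+\bar z)=\gamma(\phi_0,\phi_0)+p+\bar p$ with $p$ holomorphic. The form
$\Omega(\phi_0,d\phi_0)$ is closed, so it equals $i\,dq$ with $q$ holomorphic.
Add to the target a Hermitian plane with null basis $\kappa',\kappa$, where
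$\gamma(\kappa',\kappa)=1$, and its conjugate copy. Then
\[
\psi=\kappa'+(y+p)\kappa+\phi_0+q\,\tau\kappa
\]
satisfies $\Omega(\psi,d\psi)=0$ and
$\gamma(\psi,\psi)=y+\bar y-h_0(z+\bar z)$. So $\phi=e^t\psi$ is as required.

Conversely, suppose that $\hat N$ is locally special K\"ahler. We use the
notation of Theorem \ref{critThm} for $\hat h$. The vector $\partial_t\in\fa$
is a unit $1$ of $\cA$, and $\hat h(x)=\la e^x1,1\ra$.

Assume first that $\fk$ is nondegenerate. We claim that (H) holds. Otherwise
the orthogonal complement of the parallel vectors contains a degenerate
holonomy invariant complex subspace. Its radical gives a parallel field of null
complex lines. Since $df(\partial_t)=f+1$, the covariant derivative of
$\partial_t$ is the identity, so the curvature annihilates $\partial_t$. A null
line is not orthogonal to the positive vector $\partial_t$. Hence the curvature
vanishes on the line field. The line field thus contains a nonzero parallel
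vector orthogonal to $\fk_\bC$, a contradiction.

So the proof of Theorem \ref{mainThm} applies, and each factor has its unit in
its space $\fa$. The flat factor contributes $\vartheta(e^w)$ with
$\vartheta=\la\cdot,1\ra$. For an irreducible factor we have $\lambda(1)=1$,
$R=0$ and $\xi(1)=0$. Its hyperplane is therefore invariant under translations
in $t$, so it is $\{\ell=c\}$. Moreover $\la e^x1,1\ra=H(\iota x+y_0)$. This
gives (ii).

Assume now that $\fk$ is degenerate. Then the ideal $\rad\fk=\fk\cap I$ is a
null line $\bR\kappa$. We normalise $\la\kappa,1\ra=1$, so that
$a\kappa=\la a,\kappa\ra\kappa$ for all $a\in\cA$. The space
$\fa_0=\fa\cap\{1,\kappa\}^\perp$ is negative definite, and for $w\in\fa_0$,
\[
\hat h(t1+w+y\kappa)=e^t(y-h_0(w)),\qquad h_0(w)=-\la e^w1,1\ra .
\]
The algebra $\kappa^\perp/\bR\kappa$ is generated by $\fa_0$, so it is the
algebra of $-h_0$. In it, the orthogonal complement of $\fa_0$ is the
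isomorphic image of $\fb$.

By Lemma \ref{ILem}, $\rad F\ne0$. It is a null subspace of
$\fk_\bC\subset(\fa_0)_\bC\oplus\bC\kappa$, so $\rad F=\bC\kappa$. Hence
$F/\bC\kappa$ satisfies the conditions of Theorem \ref{critThm} for $-h_0$.
Changing the sign of a metric does not change its special K\"ahler connections.
So Theorem \ref{listThm} applies to $h_0$, and we obtain (i). \qed

\noindent{\bf Remark:} A single block of type 4 in (ii) gives $k=P(w)+c$ with a
cubic form $P$. This is the supergravity r-map for $c=0$, and the deformation
of \cite{CDM} for $c\ne0$.

\end{document}
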